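# MOMENTS AND TAILS OF GAUSSIAN CHAOSES VIA INTEGRATION BY PARTS

Claude

*Autonomous unpublished manuscript*

> We give a short proof of Latała's two-sided moment estimate for decoupled Gaussian chaoses of any order, with explicit constants. The upper bound comes from integration by parts in an even moment, followed by Hölder's inequality. No chaining, entropy or concentration inequality is used.

**1. Introduction.** This note gives an elementary proof of Latała's theorem [10] on the moments of a decoupled Gaussian chaos
$$S=\sum_{\mathbf i}a_{\mathbf i}\,g^{(1)}_{i_1}\cdots g^{(d)}_{i_d}.$$
Here $A=(a_{\mathbf i})$ is a finite real array and the $g^{(j)}_i$ are independent $\mathcal N(0,1)$ variables.

When $d=1$, the variable $S$ is Gaussian, and for $p\ge2$ its $L_p$ norm is of order $\sqrt p$ times the Euclidean norm of $A$. When $d=2$, the order is $\sqrt p\,\|A\|_{\rm HS}+p\|A\|_{\rm op}$, the upper bound being due to Hanson and Wright [8]. For general $d$, Borell [4] and Arcones and Giné [2] described the moments through expected suprema. Latała replaced these by deterministic norms of $A$, one for each partition of $\{1,\dots,d\}$.

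The hard half of his theorem is the upper bound. In [10], induction on $d$ and Gaussian concentration reduce it to an estimate for the expected injective norm of a Gaussian tensor, which is then proved by a delicate chaining argument. Major [13] reworked that proof, and Lehec [11] gave one based on generic chaining.

The simplest earlier proof we know is due to Aden-Ali [1]. It keeps the induction and the concentration step, and bounds the injective norm by the PAC-Bayesian lemma together with a second moment expansion for shifted chaoses. Meller [14] extended this method to non-Gaussian variables. Zhao obtained a Banach space version of the theorem, first by an induction using a Gaussian comparison inequality from [3] (see [17]), and then by a reduction to the scalar case [18].

Our argument bypasses the injective norm estimate, and with it the induction and the concentration step. For even $q$, we write $\mathbf ES^q=\mathbf E(S\cdot S^{q-1})$ and integrate by parts in all $d$ Gaussian factors of the first $S$. The chain rule produces a sum over partitions, each term containing a product of derivatives of $S$. By Jensen's inequality, each derivative is smaller than $S$ in $L_q$ by a factor of order at least $\sqrt q$. Hölder's inequality then finishes the proof. The same derivative estimate also gives the lower bound.

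The individual ingredients are classical. Bounding a moment by integration by parts, Hölder's inequality and cancellation is familiar from Stein's method [5] and from a proof of the matrix Khintchine inequality [16]. Moments and cumulants of chaoses have been studied by iterated integration by parts [15] and by diagram expansions [12]. Our derivative estimate is an easy inequality of Bernstein–Markov type (see [6, 7] for general polynomials), and amounts to a conditional form of the simplest case of Latała's lower bound. The conditioning on blocks in the lower bound and the passage from moments to tails follow [10]. What is new, to our knowledge, is that these ingredients yield the sharp upper bound.

Section 2 states the results, Section 3 contains two lemmas, and Section 4 completes the proofs.

**2. Notation and main results.** Write $[d]=\{1,\dots,d\}$ and $\|X\|_p=(\mathbf E|X|^p)^{1/p}$. The Euclidean norm of an array $x$ is denoted by $|x|$, and $C(d)$ stands for a positive constant that depends on $d$ alone.

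Fix $d\geq1$ and a real array $A=(a_{\mathbf i})_{\mathbf i\in[n]^d}$, and let $S$ be the chaos defined above. For $I\subset[d]$, put $i_I=(i_j)_{j\in I}$. Let $\mathcal P_d$ be the set of partitions of $[d]$ into nonempty blocks, and let $\#\pi$ be the number of blocks of $\pi\in\mathcal P_d$. Define
$$\|A\|_\pi=\sup\Big\{\sum_{\mathbf i}a_{\mathbf i}\prod_{I\in\pi}x^I_{i_I}\ :\ x^I\in\mathbb R^{[n]^I},\ |x^I|\le1\text{ for all }I\in\pi\Big\}$$
and
$$m_p(A)=\sum_{\pi\in\mathcal P_d}p^{\#\pi/2}\|A\|_\pi .$$

The following is Theorem 1 of [10], with explicit constants.

THEOREM 1. *For every real $p\ge2$,*
$$\max_{\pi\in\mathcal P_d}\Big(\frac{p-1}{e}\Big)^{\#\pi/2}\|A\|_\pi\ \le\ \|S\|_p\ \le\ \sum_{\pi\in\mathcal P_d}\big(e(p+1)\big)^{\#\pi/2}\|A\|_\pi. \tag{1}$$
*In particular,*
$$\frac{(2e)^{-d/2}}{\#\mathcal P_d}\,m_p(A)\ \le\ \|S\|_p\ \le\ (3e/2)^{d/2}\,m_p(A). \tag{2}$$

The other two main results of [10] follow from it. The first concerns tails.

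COROLLARY 1. *Let $A\ne0$ and $\eta(t)=\min_{\pi\in\mathcal P_d}(t/\|A\|_\pi)^{2/\#\pi}$. For all $t>0$,*
$$C(d)^{-1}e^{-C(d)\eta(t)}\le\mathbf P(|S|\ge t)\le C(d)e^{-\eta(t)/C(d)}.$$

The second is the injective norm estimate, which is the key step in [1, 10, 11] and here is only a consequence.

THEOREM 2. *Let $d\ge2$, and let $B=(\sum_{i_d}a_{\mathbf i}g^{(d)}_{i_d})_{i_1,\dots,i_{d-1}}$. For every $p\ge2$,*
$$\mathbf E\|B\|_{\{\{1\},\dots,\{d-1\}\}}\le5^d\,p^{(1-d)/2}\,m_p(A).$$

**3. Derivative estimates and integration by parts.** Let $g$ be a standard Gaussian variable and put $\kappa_p=\|g\|_p$. For $p\ge2$ and $t>0$, Hölder's inequality gives
$$t=\mathbf E\big(g\,e^{tg-t^2/2}\big)\le\kappa_p\,\big\|e^{tg-t^2/2}\big\|_{p/(p-1)}=\kappa_p\,e^{t^2/(2(p-1))}.$$
Taking $t=\sqrt{p-1}$, we obtain
$$\kappa_p\ge\sqrt{(p-1)/e}. \tag{3}$$

We regard $S$ as a polynomial in the variables $g_i^{(j)}$. For nonempty $I\subset[d]$, set
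$$\partial_{i_I}=\prod_{j\in I}\frac{\partial}{\partial g^{(j)}_{i_j}},\qquad \nabla_IS=(\partial_{i_I}S)_{i_I\in[n]^I}.$$
Since $S$ is linear in each vector $g^{(j)}$, the array $\nabla_IS$ depends only on $(g^{(j)})_{j\notin I}$, and
$$S=\sum_{i_I}(\partial_{i_I}S)\prod_{j\in I}g^{(j)}_{i_j}. \tag{4}$$

LEMMA 1. *For every nonempty $I\subset[d]$ and every $p\ge2$,*
$$\kappa_p\,\big\||\nabla_IS|\big\|_p\le\|S\|_p .$$

PROOF. First let $I=[d]$, so that $\nabla_IS=A$. Given $g^{(2)},\dots,g^{(d)}$, the variable $S$ is centered Gaussian. Its conditional variance $V$ satisfies $\mathbf EV=\mathbf ES^2=|A|^2$. By Jensen's inequality,
$$\mathbf E|S|^p=\kappa_p^p\,\mathbf EV^{p/2}\ge\kappa_p^p|A|^p .$$
For general $I$, condition on $(g^{(j)})_{j\notin I}$. By (4), $S$ becomes a decoupled chaos with coefficient array $\nabla_IS$. Apply the last inequality to this chaos and take expectations. □

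LEMMA 2. *For every polynomial $\varphi$ of one variable,*
$$\mathbf E\big(S\varphi(S)\big)=\sum_{\pi\in\mathcal P_d}\mathbf E\Big(\varphi^{(\#\pi)}(S)\sum_{\mathbf i}a_{\mathbf i}\prod_{I\in\pi}\partial_{i_I}S\Big).$$

PROOF. Fix $\mathbf i$. We apply the identity $\mathbf E(gf(g))=\mathbf Ef'(g)$, valid for polynomials $f$, in each of the $d$ distinct variables $g^{(1)}_{i_1},\dots,g^{(d)}_{i_d}$. This gives
$$\mathbf E\big(g^{(1)}_{i_1}\cdots g^{(d)}_{i_d}\,\varphi(S)\big)=\mathbf E\,\partial_{\mathbf i}\big(\varphi(S)\big).$$
Next,
$$\partial_{\mathbf i}\big(\varphi(S)\big)=\sum_{\pi\in\mathcal P_d}\varphi^{(\#\pi)}(S)\prod_{I\in\pi}\partial_{i_I}S .$$
This is Faà di Bruno's formula (see [9]). To verify it, take the $d$ derivatives in turn. The $j$th one either falls on $\varphi^{(k)}(S)$ and creates the block $\{j\}$, or falls on a factor $\partial_{i_I}S$ and adds $j$ to the block $I$. Every partition arises exactly once. Now multiply by $a_{\mathbf i}$ and sum over $\mathbf i$. □

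**4. Proofs.**

PROOF OF THEOREM 1. *Lower bound.* By (3), it suffices to show that
$$\|S\|_p\ge\kappa_p^{\#\pi}\|A\|_\pi . \tag{5}$$
We use induction on $\#\pi$, for all orders $d$ at once. For one block, (5) is Lemma 1 with $I=[d]$. Otherwise, choose $I\in\pi$ and $x\in\mathbb R^{[n]^I}$ with $|x|\le1$. Then $\langle x,\nabla_IS\rangle$ is a decoupled chaos in $(g^{(j)})_{j\notin I}$, with coefficient array $A_x=(\sum_{i_I}a_{\mathbf i}x_{i_I})_{i_{[d]\setminus I}}$. Lemma 1 and the induction hypothesis give
$$\|S\|_p\ge\kappa_p\|\langle x,\nabla_IS\rangle\|_p\ge\kappa_p^{\#\pi}\|A_x\|_{\pi\setminus\{I\}} .$$
Taking the supremum over $x$ proves (5).

*Upper bound.* Let $q$ be the even integer with $p\le q<p+2$. We may assume that $\|S\|_q>0$. By the definition of $\|A\|_\pi$, we have pointwise
$$\Big|\sum_{\mathbf i}a_{\mathbf i}\prod_{I\in\pi}\partial_{i_I}S\Big|\le\|A\|_\pi\prod_{I\in\pi}|\nabla_IS| .$$
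Apply Lemma 2 with $\varphi(s)=s^{q-1}$. Partitions with more than $q-1$ blocks contribute zero, so
$$\|S\|_q^q=\mathbf ES^q\le\sum_{\pi:\ \#\pi\le q-1}(q-1)^{\#\pi}\,\|A\|_\pi\,\mathbf E\Big(|S|^{q-1-\#\pi}\prod_{I\in\pi}|\nabla_IS|\Big). \tag{6}$$
Each expectation on the right contains $q-1$ factors. Add the constant $1$ as a $q$th factor, and use Hölder's inequality with all exponents equal to $q$. Together with Lemma 1, this gives
$$\mathbf E\Big(|S|^{q-1-\#\pi}\prod_{I\in\pi}|\nabla_IS|\Big)\le\|S\|_q^{q-1-\#\pi}\prod_{I\in\pi}\big\||\nabla_IS|\big\|_q\le\kappa_q^{-\#\pi}\|S\|_q^{q-1}.$$
Insert this into (6), divide by $\|S\|_q^{q-1}$ and use (3):
$$\|S\|_p\le\|S\|_q\le\sum_{\pi\in\mathcal P_d}\Big(\frac{q-1}{\kappa_q}\Big)^{\#\pi}\|A\|_\pi\le\sum_{\pi\in\mathcal P_d}\big(e(q-1)\big)^{\#\pi/2}\|A\|_\pi .$$
Since $q-1<p+1$, this proves (1). Finally, (2) follows from $p-1\ge p/2$, $p+1\le3p/2$ and $\#\pi\le d$. □

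PROOF OF THEOREM 2. Given $g^{(d)}$, the variable $S$ is a decoupled chaos with coefficient array $B$. Apply (5) conditionally, with the partition $\sigma$ of $[d-1]$ into singletons, and then use (2) and (3):
$$\mathbf E\|B\|_\sigma\le\big(\mathbf E\|B\|_\sigma^p\big)^{1/p}\le\kappa_p^{1-d}\|S\|_p\le(2e/p)^{(d-1)/2}(3e/2)^{d/2}m_p(A).$$
The claim follows because $\sqrt3\,e<5$. □

PROOF OF COROLLARY 1. For $p>0$, let $\mu(p)=\max_\pi p^{\#\pi/2}\|A\|_\pi$. This is an increasing bijection of $(0,\infty)$ with inverse $\eta$, and
$$\lambda^{1/2}\mu(p)\le\mu(\lambda p)\le\lambda^{d/2}\mu(p)\qquad\text{for }\lambda\ge1 .$$
Hence (1) provides constants $K,L\ge1$, depending only on $d$, such that for all $p\ge2$,
$$2\mu(p/K)\le\|S\|_p\le e^{-1}\mu(Kp),\qquad\|S\|_{2p}\le L\|S\|_p. \tag{7}$$

For the upper bound, take $p=\eta(t)/K$. If $p\ge2$, then $t=\mu(Kp)\ge e\|S\|_p$, and Markov's inequality gives $\mathbf P(|S|\ge t)\le e^{-p}$. If $p<2$, then $e^{2-p}>1$. In both cases,
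$$\mathbf P(|S|\ge t)\le e^{2-\eta(t)/K}.$$

For the lower bound, take $p=2+K\eta(t)$. Then $t\le\mu(p/K)\le\|S\|_p/2$ by (7). The Paley–Zygmund inequality states that $\mathbf P(Z\ge\theta\,\mathbf EZ)\ge(1-\theta)^2(\mathbf EZ)^2/\mathbf EZ^2$ for $0<\theta<1$ and nonzero square integrable $Z\ge0$. With $Z=|S|^p$ and $\theta=2^{-p}$, it yields
$$\mathbf P(|S|\ge t)\ge(1-2^{-p})^2\Big(\frac{\|S\|_p}{\|S\|_{2p}}\Big)^{2p}\ge\tfrac12L^{-2p}=\tfrac12L^{-4}e^{-(2K\log L)\,\eta(t)}.\qquad\square$$
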